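# Nuclear Spins and the Tunneling of a Domain Wall at Arbitrary Hyperfine Coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the escape of a pinned Bloch wall coupled to nuclear spins, keeping nuclear spin flips and allowing any hyperfine strength. The existing theory is restricted to weak coupling, and predicts that hyperfine fluctuations speed up tunneling.

We find the opposite sign. The nuclei can be traced out exactly, and in thermal equilibrium they lower the weight of every non-static path of the wall. From this we prove a bound on the real-time escape probability. Its exponent is never below the bare one, and near the coercive field it is strictly larger throughout the tunneling regime.

We then determine the bounce action and the crossover temperature. Slow nuclei remove the tunneling regime altogether above a sharp threshold in the coupling. Below the threshold, thermal activation returns at low temperature. Strongly coupled, polarized nuclei make the wall heavier but do not lock it.

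## I. INTRODUCTION

A pinned domain wall is one of the few objects containing thousands of spins that might be seen to tunnel [1,2]. At millikelvin temperatures magnons are frozen out and phonons couple weakly, so the nuclear spins become the environment that most needs to be understood. This paper determines their effect on the tunneling exponent.

### A. Earlier Work

(a) Without an environment, a wall near its coercive field sees a cubic barrier of height $\tilde V$ and tunnels with a WKB exponent $B_0$ [1,3].

(b) Dubé and Stamp [4] described unpolarized nuclei by a random-walk potential, with spread $E_0$ across the barrier. They averaged the WKB rate over a one-parameter family of such potentials, and estimated

$$B\approx B_0-0.6\,(E_0/\tilde V)\,B_0^{3/2}. \tag{1.1}$$

The increase in rate was attributed to occasional "tunneling windows". A sequel [5] retains this result and finds a factor $\exp(E_0^2/2T^2)$ in the activated rate; see also the review [6]. These calculations omit nuclear flips and require $E_0\ll\tilde V$. The strong-coupling case, relevant to rare-earth magnets, was left open, and we know of no later solution.

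(c) Several related ideas are known elsewhere. Nuclear polarization stiffens magnetic modes [7]. Weakly perturbed baths act as oscillators [8], and oscillators coupled to position suppress tunneling [9], although other couplings can enhance it [10]. Closest in spirit to our work, Garg [11] found that nuclear spins suppress magnetization tunneling in small grains.

### B. Present Results

We work with the hyperfine coupling of Ref. [4] and obtain the following.

(i) The nuclear influence functional is found exactly. It reduces to an oscillator form with an error controlled by the displacement of the wall, uniformly in the coupling and the temperature.

(ii) The real-time escape probability obeys a bound that excludes Eq. (1.1) for nuclei in equilibrium.

(iii) The bounce action is determined at weak and strong coupling, with exact crossover temperatures for both slow and fast nuclei.

We prove from the Schrödinger dynamics that the rate exponent is *at least* the bounce action $B$. That it *equals* $B$ is the standard instanton prescription [9,12], which we adopt and do not prove.

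Sections II and III define the model and examine the hyperfine potential. Section IV derives the effective action, Section V treats tunneling, and Section VI discusses experiments.

## II. THE PINNED WALL AND ITS ENERGETICS

We set $\hbar=k_B=1$ and $\beta=1/T$. A flat wall of mass $M$ and width $\lambda$, centered at $Q$, has magnetization direction $\mathbf m(x-Q)$, where

$$\mathbf m=(\sin\theta,0,\cos\theta),\qquad \theta(x)=2\arctan e^{x/\lambda},\qquad \theta'(x)=\lambda^{-1}\,\mathrm{sech}(x/\lambda). \tag{2.1}$$

Near the coercive field the pinning potential is

$$V(Q)=\tfrac12M\Omega_0^2Q^2-gQ^3,\qquad g=M\Omega_0^2/2Q_0 . \tag{2.2}$$

The barrier width is $Q_0\sim\lambda\epsilon^{1/2}$, where $\epsilon=1-H_e/H_c$ measures the distance of the applied field from the coercive field. The barrier height, bare exponent and bare crossover temperature are

$$\tilde V=\tfrac{2}{27}M\Omega_0^2Q_0^2,\qquad B_0=\tfrac{8}{15}M\Omega_0Q_0^2=\frac{36\tilde V}{5\Omega_0},\qquad T_0=\frac{\Omega_0}{2\pi}. \tag{2.3}$$

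The bare bounce at $T=0$ is $Q_b(\tau)=Q_0\,\mathrm{sech}^2(\Omega_0\tau/2)$.

## III. COUPLING TO NUCLEAR SPINS

A finite number of nuclei of spin $I$ sit at positions $x_k$. The Hamiltonian is

$$H=\frac{P^2}{2M}+V(Q)+h(Q),\qquad h(Q)=-\omega_0\sum_k\mathbf I_k\cdot\mathbf m(x_k-Q). \tag{3.1}$$

It contains both the longitudinal and the spin-flip couplings. We use the static wall profile and omit magnons. We also omit the very weak internuclear interaction, whose role here is to keep the nuclei in equilibrium.

### A. The Hyperfine Potential

Let there be $N_w$ nuclei per length $\lambda$, spread uniformly, and put $q=Q/\lambda$. We have

$$|\mathbf m(x-Q)-\mathbf m(x)|^2=2(\cosh q-1)\,\mathrm{sech}(x/\lambda)\,\mathrm{sech}(x/\lambda-q),$$

and $\int ds\,\mathrm{sech}\,s\,\mathrm{sech}(s-q)=2q/\sinh q$. For unpolarized nuclei this gives

$$\langle[h(Q)-h(0)]^2\rangle=\tfrac43I(I+1)\,\omega_0^2N_w\,q\tanh(q/2). \tag{3.2}$$

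The potential is therefore a random walk only for $Q\gg\lambda$. Inside the barrier $Q\ll\lambda$, and it is a uniform random *force*. Its spread $E$ across the barrier is given by

$$E^2=\tfrac23I(I+1)\,\omega_0^2N_w(Q_0/\lambda)^2 . \tag{3.3}$$

### B. The Hyperfine Stiffness

Define $z(x)=\sum_{j=-I}^{I}e^{jx}$ and the Brillouin function $p(x)=z'(x)/z(x)$. This function vanishes at $x=0$ and is increasing and concave for $x\ge0$. The equilibrium polarization is $p\equiv p(\beta\omega_0)$.

If the nuclei have equilibrated with the wall at $Q=0$, a small displacement costs a mean energy $\kappa Q^2/2$, where

$$\kappa=\omega_0\,p\sum_k\theta'(x_k)^2 . \tag{3.4}$$

For uniform density, $\kappa=2N_w\omega_0p/\lambda^2$. For $T\gg\omega_0$ this becomes $\kappa=E^2/(Q_0^2T)$. The polarization is then small, but its effect is of the same order in $E$ as that of the fluctuations. This term is absent from the calculation of Eq. (1.1).

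We shall use the dimensionless parameters

$$\alpha=\kappa/M\Omega_0^2,\qquad w=\omega_0/\Omega_0,\qquad r=T/T_0 . \tag{3.5}$$

## IV. EFFECTIVE ACTION OF A WALL COUPLED TO NUCLEAR SPINS

### A. The Exact Influence Functional

For a continuous path $Q(\tau)$ of period $\beta$, the nuclei contribute the weight

$$F[Q]=\frac{\mathrm{Tr}\,\mathcal T\exp[-\int_0^\beta h(Q(\tau))\,d\tau]}{\mathrm{Tr}\,e^{-\beta h(0)}}=\prod_kF_k .$$

Consider one nucleus, and write $\theta(\tau)=\theta(x_k-Q(\tau))$. For spin $1/2$ the imaginary-time evolution is

$$\dot\psi=\tfrac12\omega_0(\sigma_z\cos\theta+\sigma_x\sin\theta)\psi .$$

Substituting $\psi=R\,(\cos\frac\phi2,\sin\frac\phi2)$ gives

$$\dot\phi=\omega_0\sin(\theta-\phi),\qquad \dot R/R=\tfrac12\omega_0\cos(\theta-\phi). \tag{4.1}$$

The range of $\theta(\tau)$ is an interval of length $\Delta<\pi$, and the flow of $\phi$ maps this interval into itself. The period map therefore has a fixed point, and there is a periodic solution $\phi(\tau)$ inside the interval.

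The propagator over one period has unit determinant. Its eigenvalues are thus $e^{\pm\gamma/2}$, with

$$\gamma=\omega_0\int_0^\beta\cos(\theta-\phi)\,d\tau .$$

The spin-$I$ propagator is the image of this matrix in the $(2I+1)$-dimensional representation of $SL(2)$, so its trace is $z(\gamma)$. Since $|\gamma|\le\beta\omega_0$,

$$F_k=\frac{z(\gamma)}{z(\beta\omega_0)},\qquad 0<F_k\le1 . \tag{4.2}$$

Equality requires $\phi\equiv\theta$, and then Eq. (4.1) forces $\theta$ to be constant. Hence the nuclei leave static paths unaffected and penalize all others, at any coupling and any temperature.

### B. Small Excursions

Let $\nu_n=2\pi nT$ and $Q_n=T\int_0^\beta Q\,e^{i\nu_n\tau}d\tau$, and define

$$G[Q]=\frac{\kappa\beta}{2}\sum_n\frac{\nu_n^2}{\nu_n^2+\omega_0^2}\,|Q_n|^2 . \tag{4.3}$$

We claim that every path with $\max|Q|\le s\lambda$ satisfies

$$(1-4s)\,G\le-\ln F\le e^{4s}\,G . \tag{4.4}$$

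The lower bound holds for all $s$, and the upper bound for $s\le1/2$. Neither restricts $\omega_0$, $T$, $I$ or the number of nuclei.

For $s>1/2$ the lower bound follows from Eq. (4.2). So take $s\le1/2$, which gives $\Delta\le2s\le1$.

Put $d=\theta-\phi$, so that $|d|\le\Delta$. Let $y$ be the periodic solution of $\dot y=\omega_0(\theta-y)$, and put $d_0=\theta-y$. Then

$$(\partial_\tau+\omega_0)(d_0-d)=\omega_0(\sin d-d).$$

The operator $\omega_0(\partial_\tau+\omega_0)^{-1}$ is a contraction on periodic $L^2$ functions. Hence

$$\|d_0-d\|_2\le\tfrac16\Delta^2\|d\|_2 . \tag{4.5}$$

Next put $\delta=\beta\omega_0-\gamma=\omega_0\int(1-\cos d)\,d\tau$. It satisfies $\delta\le\beta\omega_0\Delta^2/2$ and

$$(1-\tfrac1{12}\Delta^2)\,\tfrac12\omega_0\|d\|_2^2\le\delta\le\tfrac12\omega_0\|d\|_2^2 . \tag{4.6}$$

By Eq. (4.2), $-\ln F_k=\int_\gamma^{\beta\omega_0}p(x)\,dx$. On this interval, monotonicity and concavity give $p\,x/\beta\omega_0\le p(x)\le p$. Therefore

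$$(1-\tfrac14\Delta^2)\,p\,\delta\le-\ln F_k\le p\,\delta . \tag{4.7}$$

Equations (4.5)–(4.7) show that $-\ln F_k$ lies between $1-\Delta^2$ and $1+\Delta^2$ times $\frac12p\,\omega_0\|d_0\|_2^2$.

Fourier transformation gives

$$\|d_0\|_2^2=\beta\sum_n\frac{\nu_n^2|\theta_n|^2}{\nu_n^2+\omega_0^2}=\frac12\iint D(\tau-\tau')\,[\theta(\tau)-\theta(\tau')]^2\,d\tau\,d\tau', \tag{4.8}$$

where

$$D(\tau)=\frac{\omega_0\cosh\omega_0(\beta/2-|\tau|)}{2\sinh(\beta\omega_0/2)}>0 .$$

Since $|\theta''/\theta'|\le1/\lambda$, the ratio of $|\theta(\tau)-\theta(\tau')|$ to $\theta'(x_k)|Q(\tau)-Q(\tau')|$ lies between $e^{-s}$ and $e^{s}$. Summing over $k$ places $-\ln F$ between $(1-4s^2)e^{-2s}G$ and $(1+4s^2)e^{2s}G$. This proves Eq. (4.4).

The small parameter is the angle through which the local field turns. Near the coercive field this angle is small however strong the hyperfine coupling is.

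### C. The Bounce Action

For $Q_0/\lambda\to0$ the effective action is $S=\frac12A[Q]-g\int Q^3d\tau$, where

$$A=M\Omega_0^2\beta\sum_nK_n|Q_n|^2,\qquad K_n=1+n^2r^2+\frac{\alpha\,n^2r^2}{n^2r^2+w^2}. \tag{4.9}$$

Let $\|Q\|_3^3=\int_0^\beta|Q|^3d\tau$ and $C=\inf A[Q]/\|Q\|_3^2$. Maximizing $S$ along each ray $Q\to cQ$, and then minimizing over rays, gives

$$B(\alpha)=\frac{C^3}{54g^2}=\beta\tilde V\,\inf_Q\frac{\left(\sum_nK_n|Q_n|^2\right)^3}{\left(T\|Q\|_3^3\right)^2}. \tag{4.10}$$

The infimum is attained, because $H^1$ embeds compactly in $L^3$ on the circle. By the double-integral form (4.8), replacing $Q$ by $|Q|$ does not raise $A$, so the minimizer may be taken non-negative. A multiple of it is the bounce.

Every route out of the well crosses the surface $g\int Q^3d\tau=2B$, and on this surface $S\ge3B-2B=B$. Thus $B$ is the lowest saddle separating the well from the outside.

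Three properties follow from Eq. (4.10):

1. A constant path gives $B\le\beta\tilde V$, the Arrhenius value. We call $B<\beta\tilde V$ the tunneling regime.
2. $B(\alpha)$ increases strictly until it reaches $\beta\tilde V$, since a non-constant minimizer has some $Q_n\ne0$ with $n\neq0$.
3. $B(\alpha')\ge(\alpha'/\alpha)^3B(\alpha)$ for $\alpha'<\alpha$.

## V. TUNNELING OF A WALL COUPLED TO NUCLEAR SPINS

### A. A Bound on the Real-Time Escape

We now return to the full Hamiltonian (3.1). Fix $r$ and $\alpha$, assume $Q_0\le\lambda$, and let $B_0\to\infty$. This is the limit of large wall area. In it, the correction in Eq. (1.1) is a fixed fraction of $B_0$.

Let $\sigma^2=\coth(\beta\Omega_0/2)/2M\Omega_0$ be the variance of $Q$ in the bare harmonic well, and define

$$L^2=8\sigma^2B(\alpha),\qquad \alpha'=\alpha\max(0,\,1-4L/\lambda),\qquad B'=B(\alpha'). \tag{5.1}$$

The length $L$ is a fixed multiple of $Q_0$.

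Write $V=\frac12M\Omega_0^2Q^2-u(Q)$. We assume that $u$ is continuous and bounded, that $|u|\le g|Q|^3$ for $|Q|\le L$, and that $\ln(\|u\|_\infty/\Omega_0)=o(B_0)$. The cubic (2.2), cut off at any larger fixed multiple of $Q_0$, satisfies these conditions. Let $H_0=H+u$ describe the wall in the harmonic well, fully coupled to the nuclei.

**Statement.** *There is a density matrix $\rho$ whose trace distance from the Gibbs state of $H_0$ tends to zero, and which has the following properties under evolution by $H$. For every projector $\Pi$ and all $t\geq0$,*

$$\left|\sqrt{\mathrm{Tr}\,\Pi\rho(t)}-\sqrt{\mathrm{Tr}\,\Pi\rho}\right|\le\Omega_0t\;e^{-B'/2+o(B_0)} . \tag{5.2}$$

*Moreover,*

$$\mathrm{Prob}\big(|Q|>L\text{ at time }t\big)\le(1+\Omega_0t)^2\,e^{-B'+o(B_0)} . \tag{5.3}$$

*The error terms are uniform in $\omega_0$, $I$ and the nuclear positions.*

The proof constructs an almost stationary state, a general approach to metastability used in Ref. [13]. Our state comes from cutting the path integral at the surface found in Section IV C.

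**(i) The state.** For a path of duration $\beta/2$, put $\Phi=\int_0^{\beta/2}u(Q(\tau))\,d\tau$. For a smooth real function $f$, let $X_f$ be the path integral for $e^{-\beta H_0/2}$ with the extra weight $f(\Phi)$.

Since $\Phi$ is bounded, we may take $f$ compactly supported and write $f(\Phi)=\int d\xi\,\hat f(\xi)e^{i\xi\Phi}$. The Feynman–Kac formula then gives

$$X_f=\int d\xi\,\hat f(\xi)\,Y_\xi,\qquad Y_\xi=e^{-\beta(H_0-i\xi u)/2}.$$

The operator $X_f$ is self-adjoint, because $Y_\xi^\dagger=Y_{-\xi}$. Each $Y_\xi$ commutes with $H_0-i\xi u$, so $[H_0,Y_\xi]=i\xi[u,Y_\xi]$. Integrating over $\xi$ yields

$$[H,X_f]=[u,X_{f'-f}] . \tag{5.4}$$

Choose $f=\chi(\Phi)e^\Phi$. Here $\chi$ falls smoothly from 1 at $\Phi\le B'-1$ to 0 at $\Phi\ge B'$, with $|\chi'|\le2$. Put

$$X=X_f,\qquad \rho=X^2/\mathrm{Tr}X^2,\qquad j=f'-f=\chi'e^\Phi .$$

In the Hilbert–Schmidt norm, Eq. (5.4) implies

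$$\|e^{-iHt}Xe^{iHt}-X\|\le t\,\|[u,X_j]\| . \tag{5.5}$$

Also $\sqrt{\mathrm{Tr}\,\Pi\rho(t)}=\|\Pi e^{-iHt}Xe^{iHt}\|/\|X\|$. By the triangle inequality, Eq. (5.2) will follow from a bound on $\|[u,X_j]\|/\|X\|$.

**(ii) Closed paths.** Let $\langle\cdot\rangle$ denote the Gaussian average over $\beta$-periodic paths of the bare oscillator. Let $Z_0$ be the bare oscillator partition function times $\mathrm{Tr}\,e^{-\beta h(0)}$. Joining two half-paths gives

$$\|X\|^2=Z_0\langle f(\Phi_1)f(\Phi_2)F\rangle,$$

$$\|[u,X_j]\|^2=Z_0\left\langle[u(Q(0))-u(Q(\tfrac\beta2))]^2\,j(\Phi_1)j(\Phi_2)\,F\right\rangle, \tag{5.6}$$

where $\Phi_1$ and $\Phi_2$ refer to the two halves.

We use the Gaussian concentration inequality [14]. If a centered Gaussian process has action $A[Q]/2$, and a norm $\mathcal N$ obeys $c\,\mathcal N(Q)^2\le A[Q]$, then for $a>0$

$$\mathrm{Prob}(\mathcal N\ge\langle\mathcal N\rangle+a)\le e^{-ca^2/2}. \tag{5.7}$$

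In both applications below, $\sqrt c\,\langle\mathcal N\rangle$ is bounded independently of $B_0$.

**(iii) Large excursions.** Take $\mathcal N=\max|Q|$ and $c=1/\sigma^2$. Paths with $\max|Q|>L$ then have probability at most $e^{-4B+O(\sqrt{B_0})}$.

Now $F\le1$, and $|f|$ and $|j|$ are at most $2e^{B'}$. These paths therefore contribute at most $e^{-2B'+o(B_0)}$ to the averages in Eq. (5.6). The same bound holds for $\mathrm{Tr}[\mathbf 1_{|Q|>L}X^2]/Z_0$, which involves only such paths.

**(iv) Remaining paths.** When $\max|Q|\le L$, Eq. (4.4) gives $F\le e^{-(\alpha'/\alpha)G}$. This factor converts the bare Gaussian measure into the one with coupling $\alpha'$, times a normalization no larger than 1. Let $C'$ be the constant $C$ for that measure.

The product $j(\Phi_1)j(\Phi_2)$ vanishes unless $g\|Q\|_3^3\ge2B'-2$. By Eq. (4.10), this condition implies $C'\|Q\|_3^2\ge6B'-O(1)$. By Eq. (5.7), it has probability at most $e^{-3B'+O(\sqrt{B_0})}$. Multiplying by $|j(\Phi_1)j(\Phi_2)|\le4e^{2B'}$ and adding step (iii), we find

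$$\|[u,X_j]\|^2\le Z_0\,\Omega_0^2\,e^{-B'+o(B_0)} .$$

**(v) Normalization.** Choose a fixed multiple $\ell$ of $\sigma$ such that $\max|Q|\le\ell$ with probability at least $1/2$. On these paths $|\Phi_i|\le g\ell^3\beta/2=O(B_0^{-1/2})$. Equation (4.4) also gives $-\ln F\le e^2\kappa\beta\ell^2/2=O(1)$.

The integrand of $\|X\|^2$ is non-negative, so $\|X\|^2\ge c_0Z_0$ with a constant $c_0>0$. This proves Eq. (5.2). Together with step (iii), it proves Eq. (5.3).

**(vi) The state is thermal.** We have

$$\|X-e^{-\beta H_0/2}\|^2=Z_0\langle[f(\Phi_1)-1][f(\Phi_2)-1]F\rangle .$$

Large excursions are negligible, as in step (iii). On the remaining paths, the product of the brackets is bounded in modulus by

$$\exp\min(2B',g\|Q\|_3^3)\le\exp\left[(2B')^{1/3}g^{2/3}\|Q\|_3^2\right]=\exp\left(C'\|Q\|_3^2/3\right).$$

By Eq. (5.7), this has a bounded $4/3$ moment in the measure of step (iv). The product also tends to zero in probability, since $g\|Q\|_3^3$ does. Its average therefore vanishes, so $\|X-e^{-\beta H_0/2}\|/\|X\|\to0$. This implies convergence in trace distance and completes the proof.

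Suppose that escape is a rate process, with probability $\Gamma t$ after a transient of duration $e^{o(B_0)}/\Omega_0$. Then Eq. (5.3) gives

$$\Gamma\le\Omega_0\,e^{-B'+o(B_0)} . \tag{5.8}$$

We always have $B'\ge B(0)$, the bare exponent at the same temperature. The inequality is strict when $\alpha>0$, $T<T_0$ and $4L<\lambda$. Furthermore $B'/B(\alpha)\to1$ as $Q_0/\lambda\to0$.

Rare nuclear configurations are already included in $\rho$. Thus both Eq. (1.1) and the enhancement of the activated rate in Ref. [5] are excluded in equilibrium.

### B. Weak Coupling and the Tunneling Window

To first order in $\alpha$, the change in $B$ is $G$ evaluated on the bare bounce. For $T\ll T_0$ we use

$$\int Q_b\,e^{i\nu\tau}d\tau=\frac{4\pi\nu Q_0}{\Omega_0^2\sinh(\pi\nu/\Omega_0)},$$

which gives

$$\delta B=\frac{15\,\alpha B_0\,r}{2\pi}\sum_{n\ne0}\frac{n^2r^2}{n^2r^2+w^2}\left(\frac{\pi nr}{\sinh\pi nr}\right)^2 . \tag{5.9}$$

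In the regime $\omega_0\ll T\ll T_0$, this becomes

$$\delta B=\frac{4E^2}{3T\Omega_0}-\frac{8E^2}{\Omega_0^2}>0 . \tag{5.10}$$

Equation (5.10) replaces Eq. (1.1).

Each term can be recovered by treating the nuclei as frozen. A random force $\mathcal F$ of variance $E^2/Q_0^2$ multiplies the mean rate by $\langle\exp(\mathcal F\int Q_b\,d\tau)\rangle=\exp(8E^2/\Omega_0^2)$. This is the tunneling window. The stiffness adds $\frac12\kappa\int Q_b^2\,d\tau=4E^2/3T\Omega_0$ to the exponent, and this is the larger effect.

The same argument applies to nuclei held at their own temperature $T_n$, which then replaces $T$ in Eq. (5.10). An enhancement requires $T_n>\Omega_0/6$, which exceeds $T_0$. It can therefore occur for nuclei heated above the lattice temperature.

### C. An Exact Criterion for the Crossover

Inserting $Q=1+2\eta\cos\nu_1\tau$ in Eq. (4.10) gives

$$B/\beta\tilde V\le1+6(K_1-2)\eta^2+O(\eta^4).$$

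Hence

$$K_1<2\quad\Longrightarrow\quad B<\beta\tilde V . \tag{5.11}$$

This local test cannot exclude a distant bounce of lower action, which would produce a first-order crossover [15]. For that we use the sharp Sobolev inequality of Lieb and Beckner on the circle [16]:

$$\left(T\|Q\|_3^3\right)^{2/3}\le\sum_n\mu_{|n|}|Q_n|^2,\qquad \mu_0=1,\qquad \mu_{n+1}=\frac{3n+2}{3n+1}\,\mu_n .$$

With Eq. (4.10), it shows that

$$K_n\ge\mu_n\ \text{ for all }n\ge1\quad\Longrightarrow\quad B=\beta\tilde V . \tag{5.12}$$

We have $\mu_1=2$ and $\mu_2=5/2$. The increments $\mu_n/(3n+1)$ decrease with $n$, and $(\mu_{n+1}/\mu_n)^3\le1+1/n$. For $n\ge1$ it follows that

$$\mu_n\le(n+3)/2,\qquad \mu_n\le2n^{1/3}. \tag{5.13}$$

### D. Slow Nuclei

Let $\omega_0/T\to0$ at fixed $E$. This is the regime of Ref. [4], but we now allow any value of $E$. For $n\ne0$,

$$K_n=1+\frac{\alpha_0}{r}+n^2r^2,\qquad \alpha_0=\frac{2E^2}{27\,\tilde VT_0}. \tag{5.14}$$

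The following three results are exact for this kernel.

**(i) Loss of the tunneling regime.** Minimizing over $r$ gives $\alpha_0/r+n^2r^2\ge3(\alpha_0n/2)^{2/3}$. If $\alpha_0\ge2/(3\sqrt3)$, then

$$K_n\ge1+n^{2/3}\ge2n^{1/3}\ge\mu_n ,$$

so $B=\beta\tilde V$ at every temperature. If $\alpha_0$ is smaller, then $K_1<2$ between the two positive roots $r_-<r_+$ of

$$r^3-r+\alpha_0=0 . \tag{5.15}$$

A tunneling regime therefore exists if and only if

$$\boxed{E^2<3\sqrt3\;\tilde V\,T_0 .} \tag{5.16}$$

**(ii) The crossover temperature.** Below this threshold, $r_+>1/\sqrt3$. For $r\ge r_+$ we have

$$K_n\ge2+(n^2-1)/3\ge(n+3)/2\ge\mu_n .$$

Tunneling thus sets in exactly at $T_c=r_+T_0$. As the coupling grows, $T_c$ falls from $T_0$ to $T_0/\sqrt3$, and then the tunneling regime disappears.

**(iii) The return of activation.** The weighted arithmetic–geometric mean inequality gives

$$K_n^3\ge(6/5)^{5/2}\,6^{1/2}\,(\alpha_0/r)^{5/2}\,nr .$$

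The right side exceeds $8n$ when $r\le0.6\,\alpha_0^{5/3}$. By Eqs. (5.12) and (5.13), $B=\beta\tilde V$ there. For any nonzero coupling, the Arrhenius law therefore returns on cooling, provided $T$ is still well above $\omega_0$. Physically, the wall is trapped by the polarization it induces, and leaves when that polarization is displaced thermally.

The bounce between these limits can be found explicitly. For the kernel (5.14),

$$G=\min_y\frac\kappa2\int(Q-y)^2d\tau$$

with $y$ constant. The wall thus moves in the cubic potential $V(Q)+\kappa(Q-y)^2/2$.

Let the minimum of this potential lie at $xQ_0$. Then $y/Q_0=x+x(1-3x/2)/\alpha$, and the curvature is $M\Omega_0^2c$ with $c=1+\alpha-3x$. For $T\ll\sqrt c\,\Omega_0$, the action is the WKB exponent of this well plus $\beta$ times its minimum energy:

$$\frac{B}{B_0}=c^{5/2}+\frac{15\Omega_0}{16T}\left[x^2(1-x)+\frac{x^2(1-3x/2)^2}{\alpha}\right]. \tag{5.17}$$

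Stationarity in $x$ gives $x(1-3x/2)=(2\alpha_0/\pi)\sqrt c$, and we take the smallest positive root. This branch applies while its action is below $\beta\tilde V$. For $\alpha_0\ll1$ it reduces to

$$B\simeq B_0\,(1+\alpha_0T_0/T)^{5/2}, \tag{5.18}$$

with relative corrections of order $\alpha_0$. It meets the Arrhenius value at $r\simeq(18/5\pi)^{2/3}\alpha_0^{5/3}$, consistent with (iii).

### E. Fast Nuclei and Zero Temperature

Now let $w\ge1$, as is possible in rare-earth magnets. Put $\varphi_n=K_n-1$, and suppose $\varphi_1\ge1$. Equation (4.9) gives $\varphi_n\ge n^2r^2$, and also

$$\varphi_n\ge n^2\varphi_1\,\frac{r^2+w^2}{n^2r^2+w^2}\ge\frac{n^2}{1+n^2r^2}.$$

Hence $\varphi_n(1+\varphi_n)\ge n^2$. For $n\ge2$ this implies $K_n\ge n+\frac12\ge\mu_n$.

Tunneling therefore occurs exactly when $K_1<2$. The crossover is the root of

$$r^2\left[1+\frac{\alpha(T)}{r^2+w^2}\right]=1 . \tag{5.19}$$

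The root is unique, because both $r\alpha(T)$ and $r/(r^2+w^2)$ are non-decreasing for $r\le1$. Activation does not return in this case.

Finally, take $T=0$ and any $w$. In units of $\Omega_0$, the kernel is

$$K(\nu)=1+\nu^2+\frac{\alpha\nu^2}{\nu^2+w^2}.$$

Its inverse splits into two normal modes:

$$\frac1{K(\nu)}=\frac{c_1}{\nu^2+a_1}+\frac{c_2}{\nu^2+a_2}.$$

Here $a_1<a_2$ are fixed by $a_1a_2=w^2$ and $a_1+a_2=1+w^2+\alpha$. The weights $c_1=(w^2-a_1)/(a_2-a_1)$ and $c_2=1-c_1$ are both positive.

By rescaling the bare bounce, a kernel $(\nu^2+a)/b$ has action $B_0a^{5/2}/b^3$. By duality, $B^{-1/3}$ is proportional to

$$\sup_\psi\frac{(\psi,K^{-1}\psi)}{\|\psi\|_{3/2}^2},$$

which is subadditive in $K^{-1}$. This gives a lower bound on $B$. Upper bounds follow from $K\le1+\alpha+\nu^2$ and $K\le1+(1+\alpha/w^2)\nu^2$. Together,

$$\left(c_1a_1^{-5/6}+c_2a_2^{-5/6}\right)^{-3}\le\frac{B}{B_0}\le\min\left\{(1+\alpha)^{5/2},\,(1+\alpha/w^2)^{1/2}\right\}. \tag{5.20}$$

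The ratio of the two sides tends to 1 as $w\to0$ at fixed $\alpha$, and also as $\alpha\to\infty$ at fixed $w$. In the second limit, $B\simeq B_0\sqrt\alpha/w$.

Reference [4] suggested that strongly coupled, polarized nuclei lock the wall. Equation (5.20) shows instead that the bounce slows down enough for the nuclei to follow it. They then add a mass $\kappa/\omega_0^2$, and the exponent stays finite.

## VI. DISCUSSION: RELATION TO EXPERIMENTS

For illustration we take the wall parameters of Ref. [4]. These are $10^6$ sites, $B_0\approx20$, $\Omega_0\approx46$ mK and $(Q_0/\lambda)^2=7.5\times10^{-4}$, which give $\tilde V\approx0.13$ K and $T_0\approx7$ mK. Reference [3] argues for different bare parameters, so the numbers below only indicate orders of magnitude.

(i) *Nickel.* With $\omega_0=1.4$ mK, $I=3/2$ and 1% abundance, we find $E\approx6$ mK and $\alpha_0\approx3\times10^{-3}$. The effect is small. It lowers the crossover temperature, so equilibrium nuclei cannot explain the high crossover reported in Ref. [2]. For pure $^{61}$Ni, $\alpha_0\approx0.3$ and $T_c\approx0.8\,T_0$, not far from the threshold $\alpha_0=0.385$. Isotopic enrichment thus tests the sign of the effect directly.

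(ii) *Rare-earth couplings.* Take the same wall with $\omega_0=0.2$ K and a spin-$1/2$ nucleus on every site. Then $\alpha\approx87$ and $w\approx4.3$. Equation (5.20) gives $2.2<B/B_0<2.4$, and Eq. (5.19) gives $T_c\approx0.4\,T_0$.

(iii) *The low-temperature plateau.* A temperature-independent rate is the usual evidence for tunneling. By Eq. (5.18), slow nuclei make the exponent keep growing on cooling, until their polarization saturates near $T\sim\omega_0$. The absence of a plateau need not mean the absence of tunneling.

These conclusions concern a rigid wall and nuclei in thermal equilibrium. The one-phonon term of Ref. [4] adds a non-negative contribution to $K_n$, and can only raise the bounce action further. We have not calculated the prefactor of the rate. Nor have we treated the motion of the wall after escape over distances much larger than $\lambda$, where the random-walk potential of Ref. [4] does apply.
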